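# Optimal placement of a hole in the static oval billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where a hole should be placed in a nearly circular billiard with stability islands. For any analytic boundary $R=1+\epsilon f(\theta)$ we find the leading term, of order $\sqrt\epsilon$, of the fraction of particles that never escape. We also give a condition under which this fraction is exactly zero. For the oval $f=\cos p\theta$, the mean recurrence time is shortest when the hole is centred at a point of maximal radius. The table is emptied best when the hole covers a point of minimal radius. The smallest trapped fraction is of order $\epsilon^{1/2}$ for composite $p$, of order $\epsilon$ for odd prime $p$, and of order $\epsilon^{3/2}$ for $p=2$, with explicit constants. For moving holes, we prove the exponential law seen in simulations as a small-hole limit of the random protocol, and show that it fails at long times.

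## I. Introduction

A particle that flies freely inside a closed curve and is reflected specularly by it defines a billiard. The motion may be integrable, as in the circle, or ergodic, as in the stadium. It may also be mixed, with stability islands surrounded by other kinds of motion. The ovals $R=1+\epsilon\cos p\theta$ are a standard model of the last situation [1].

When an arc of the boundary is removed, the escape of particles depends on the position of the arc. Dettmann [2] posed the problem of finding the positions that maximize or minimize a suitable measure of escape. Rigorous answers are known for uniformly expanding and related systems [3–5], and for non-uniformly expanding ones [6]. Long-time survival has been calculated for the circle [7] and for mushrooms [8]. In the ellipse, the position of the hole decides which librating orbits can leave [9].

For billiards with Kolmogorov–Arnold–Moser (KAM) islands, the answers known to us are numerical. Hansen, Egydio de Carvalho and Leonel [10] moved a hole around the oval, periodically or at random. They observed exponential decay, at a rate close to the relative size of the hole, and concluded that escape is favoured away from the islands. Later simulations of the oval [11] and of a related family [12] examined the dependence on position further. In Ref. [12] the slower decay was found for holes away from the islands.

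In this paper we solve the placement problem for a hole of fixed size and small $\epsilon$. Theorem 1 gives the trapped fraction for every analytic deformation of the circle and every hole. It also shows that one small, well-placed hole can drain almost every orbit of a table with islands. Theorem 2 gives the best and the worst positions in the oval for every $p\ge2$. The rule of Ref. [10] turns out to be right for the recurrence time, and is reversed for emptying the table. Theorems 3 and 4 treat the two moving holes of Ref. [10].

Several of our tools are borrowed. The pendulum approximation of a resonance is classical [13], and we control it with Moser's small twist theorem [14]. The first-order resonant potential of a perturbed circle was studied by Ramírez-Ros [15]. We use the generating function of Bialy and Mironov [16], which Koudjinan and Ramírez-Ros [17] applied to the high-order persistence of resonant caustics. Those works concern closed tables. What we add are matching upper and lower bounds for the whole trapped set of the open table, and the resulting optimization.

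Section II describes the model. Section III treats a fixed hole in a general table, and Sec. IV optimizes its position in the oval. Sections V and VI deal with periodic and random motion of the hole. Section VII contains our conclusions.

## II. The static billiard

Let the boundary $\Gamma$ be $R(\theta)=1+\epsilon f(\theta)$, with $f$ real-analytic and $2\pi$-periodic. For small $\epsilon>0$ it is strictly convex. Its support function, in terms of the angle $\psi$ of the outer normal, is

$$
g(\psi)=\max_s R(\psi+s)\cos s=1+\epsilon f+\tfrac12\epsilon^2f'^2+\tfrac12\epsilon^3f'^2(f''-f)+O(\epsilon^4).\tag{1}
$$

The normal angle and the polar angle of a boundary point differ by $O(\epsilon)$.

Write an oriented line as $X\cos\varphi+Y\sin\varphi=y$. Consider a collision at $\psi$, making an angle $\alpha\in(0,\pi)$ with the tangent. Its incoming ($-$) and outgoing ($+$) lines are

$$
\varphi^\pm=\psi\pm\alpha,\qquad y^\pm=g(\psi)\cos\alpha\pm g'(\psi)\sin\alpha .\tag{2}
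$$

Hence the billiard map $T:(\varphi^-,y^-)\mapsto(\varphi^+,y^+)$ satisfies $y^-=-\partial_1S$ and $y^+=\partial_2S$, where [16]

$$
S(\varphi^-,\varphi^+)=2g(\psi)\sin\alpha .
$$

We identify a collision with its incoming line. With $s$ the arc length, $T$ preserves the probability measure

$$
d\mu=\frac{d\varphi\,dy}{2|\Gamma|}=\frac{\sin\alpha\,ds\,d\alpha}{2|\Gamma|},\qquad |\Gamma|=2\pi+O(\epsilon).
$$

Along an arc of positive curvature, nearly tangent orbits obey the standard estimates [18]

$$
\psi_{n+1}=\psi_n+\alpha_n+\alpha_{n+1},\qquad \alpha_{n+1}=\alpha_n+O(\alpha_n^2).\tag{3}
$$

Thus $|\ln(\alpha_{n+1}/\alpha_n)|\le C(\psi_{n+1}-\psi_n)$, and a small angle changes by at most a bounded factor during one turn. The same holds for $\pi-\alpha$.

A hole $H$ is a nonempty finite union of open boundary arcs, which we specify by their polar angles. We allow the end points to depend on $\epsilon$, provided they converge to those of a hole as $\epsilon\to0$. In limiting formulas $H$ denotes that limit.

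Let $P(n)$ be the $\mu$-measure of the orbits whose collisions $0,\dots,n$ all miss $H$. The **trapped fraction** is $\Pi=\lim_{n\to\infty}P(n)$. If particles are instead injected through the hole with distribution $\mu(\cdot\,|H)$, Kac's formula [19] gives their mean recurrence time,

$$
\langle\tau\rangle=\frac{1-\Pi}{\mu(H)} .\tag{4}
$$

Here $\mu(H)$ is the fraction of the perimeter occupied by the hole. For holes of equal length, the function $\Pi$ therefore controls both measures of escape.

## III. Escape through a fixed hole

Let $V$ be a function on the circle and $G$ a nonempty subset of the circle. From a point $\theta$, two arcs lead to the closure $\overline G$, one in each direction. Let $\widehat V(\theta)$ be the smaller of the maxima of $V$ on these two arcs, with $\widehat V=V$ on $\overline G$. This is the level at which water stands in the landscape $V$ when it drains through $G$. Define

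$$
J[V,G]=\int_0^{2\pi}\sqrt{\widehat V-V}\,d\theta ,
$$

and, for $q\ge2$,

$$
f_q(\theta)=\frac1q\sum_{j=0}^{q-1}f\Big(\theta+\frac{2\pi j}{q}\Big),\qquad
G_q=H+\frac{2\pi}{q}\mathbb Z,\qquad
w_q=\sum_{\substack{0<m<q\\ \gcd(m,q)=1}}\sin\frac{\pi m}{q}.
$$

**Theorem 1.** *Let $f$ be real-analytic and $H$ a hole.*

*(a) As $\epsilon\to0$,*

$$
\Pi=\frac{\sqrt\epsilon}{\sqrt2\,\pi}\sum_{q\ge2}w_q\,J[f_q,G_q]+o(\sqrt\epsilon).\tag{5}
$$

*The sum is finite, because $G_q$ is the whole circle for large $q$. The same formula holds for $P(n)$ whenever $n\sqrt\epsilon\to\infty$.*

*(b) Suppose that, for every $q\ge2$, each critical point of $f_q$ outside $G_q$ is a nondegenerate maximum. Then $\Pi=0$ for all sufficiently small $\epsilon$.*

The proof has three steps.

### A. The mapping near a resonance

Fix coprime integers $0<m<q$, and put $\delta=\pi m/q$ and $\theta=\varphi+\delta$. For configurations with $\varphi_q=\varphi_0+2\pi m$, define the action

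$$
A=\sum_{j=0}^{q-1}S(\varphi_j,\varphi_{j+1}).
$$

At $\epsilon=0$ the regular configuration $\varphi_j=\theta+(2j-1)\delta$ is critical. Its Hessian, $-\frac12\sin\delta\sum(\xi_{j+1}-\xi_j)^2$, is nondegenerate when $\varphi_0$ is held fixed. So for small $\epsilon$ there is a unique nearby critical point with $\varphi_0=\theta-\delta$.

Call the critical value $W(\theta)$. It is analytic in $(\theta,\epsilon)$, so its expansions in $\epsilon$ may be differentiated in $\theta$. Nondegeneracy also shows that, for configurations within $O(\epsilon)$ of the regular one,

$$
\nabla A=O(\epsilon^l)\quad\Longrightarrow\quad A=W(\varphi_0+\delta)+O(\epsilon^{2l}).\tag{6}
$$

The critical configuration is an orbit segment. It starts on a curve $y=y_*(\theta)=\cos\delta+O(\epsilon)$ and returns after $q$ collisions to the same $\theta$, with $y$ increased by $W'(\theta)$. In the area-preserving coordinates $(\theta,u)$, where $u=y-y_*(\theta)$, the map $T^q$ therefore has the form

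$$
\begin{aligned}
\theta_1&=\theta+u\,\lambda(\theta,u,\epsilon),\qquad \lambda(\theta,0,0)=-2q/\sin\delta,\\
u_1&=u+W'(\theta)+u\,\lambda(\theta,0,\epsilon)W''(\theta)+\epsilon u^2e(\theta,u,\epsilon),
\end{aligned}\tag{7}
$$

with $\lambda$ and $e$ analytic. The term linear in $u$ is fixed by the unit Jacobian at $u=0$. The last term carries a factor $\epsilon$ because $u$ is conserved in the circle.

The next $q$ collisions take place at the angles $\theta+2j\delta+O(|u|+\epsilon)$. Up to this error, one of them is in the hole exactly when $\theta\in G_q$.

Suppose now that, for some integer $k\ge1$,

$$
W=\text{const}+2q\sin\delta\;\epsilon^kV(\theta)+O(\epsilon^{k+1}).\tag{8}
$$

The constant may depend on $\epsilon$, and $V$ may vanish. Put $\sigma=\epsilon^{k/2}$ and $u=\sigma v$. Then (7) becomes

$$
T^q=\mathrm{id}+\sigma\big(\mathcal X+o(1)\big),\qquad
\mathcal X=\Big(-\frac{2q\,v}{\sin\delta},\;2q\sin\delta\,V'(\theta)\Big),\tag{9}
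$$

in every $C^l$ norm on bounded sets of $(\theta,v)$. The flow of $\mathcal X$ conserves the energy

$$
E=\frac{v^2}{2\sin^2\delta}+V(\theta).
$$

On bounded time intervals, the $j$th iterate of (9) converges to this flow at time $j\sigma$.

### B. Where the survivors lie

**Lemma 1.** *There are $Q$, $u_*$ and $C$ with the following properties for small $\epsilon$. The strips $|u|\le u_*$ of the fractions $m/q$ with $2\le q\le Q$ are disjoint, and:*

*(i) a point outside all the strips escapes within $C/\sin\alpha$ collisions;*

*(ii) a point in a strip satisfying (8), with $|u|\ge C\sigma$, escapes within $C/|u|$ collisions.*

*Proof.* Let $H$ contain an arc of angle $h$, and take $Q>8\pi/h$.

We begin with (ii). Start at $u_0$. As long as $|u-u_0|\le|u_0|/2$, Eq. (7) moves $\theta$ in one direction, in steps comparable to $|u_0|$. A full turn takes $O(1/|u_0|)$ steps. Since $W'$ and $W''$ are $O(\sigma^2)$, the total change of $u$ during these steps is

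$$
O\big(\sigma^2/|u_0|+\epsilon|u_0|\big).
$$

This is less than $|u_0|/2$ if $C$ is large and $\epsilon$ is small, so the turn is completed. For small $u_*$, both the steps and the errors in the collision angles are below $h/8$. One of the collisions is then in the hole.

For (i), suppose first that $\sin\alpha$ is below a small constant. By (3), the orbit makes a full turn in steps comparable to $\sin\alpha$ and shorter than $h/2$, so it meets the hole.

The remaining angles lie in a compact set on which $\alpha/\pi$ is never a fraction of denominator at most $Q$. For each such angle, a finite piece of the orbit in the circle has all its gaps shorter than $h/4$. By compactness the number of collisions needed is bounded. By continuity the orbit meets the hole within that number for small $\epsilon$. ∎

### C. The contribution of one resonance

**Lemma 2.** *Assume (8), and let $\epsilon\to0$.*

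*(a) Every contractible periodic orbit of $\mathcal X$ is, for small $\epsilon$, surrounded by an arbitrarily close invariant curve of $T^q$.*

*(b) Let $n=\infty$ or $n\sigma\to\infty$. The points of the strip that survive $n$ collisions have measure*

$$
\sigma\Big(\frac{\sin\delta}{\sqrt2\,\pi}J[V,G_q]+o(1)\Big).\tag{10}
$$

*(c) If each critical point of $V$ outside $G_q$ is a nondegenerate maximum, the trapped points of the strip have measure zero for small $\epsilon$.*

*Proof.* (a) We use Moser's small twist theorem [14], in the following form. Consider a map of a fixed annulus,

$$
(\chi,I)\mapsto\big(\chi+\sigma[\omega(I)+F_1],\;I+\sigma F_2\big),\qquad 0<\sigma\le1,
$$

with $\omega$ smooth and $\omega'\neq0$. Assume that every simple closed curve around the annulus meets its image. If $F_1$ and $F_2$ are small enough in a certain $C^l$ norm, the map has an invariant curve around the annulus. The required smallness does not depend on $\sigma$.

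Follow the given periodic orbit outwards by increasing $E$. Its period is analytic in $E$ until a turning point reaches a critical point of $V$, and there the period diverges. So the period is not constant, and its derivative has isolated zeros.

We can therefore choose a thin annulus of periodic orbits just outside the given one, on which $\omega'\ne0$. In action–angle variables on it, (9) has Moser's form with $F_1,F_2\to0$. A curve around this annulus and its image bound discs of equal area, so they meet. The theorem gives an invariant curve, and the disc inside that curve is invariant too.

(b) By Lemma 1 the survivors satisfy $|v|\le C$. The points with $E=\widehat V(\theta)$, or with $E$ a critical value of $V$, have zero area and may be ignored.

If $E>\widehat V(\theta)$, the flow enters the open set $G_q$ in finite time. For small $\epsilon$ the particle then escapes within $O(1/\sigma)$ collisions.

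If $E<\widehat V(\theta)$, the point lies on a contractible periodic orbit whose $\theta$-projection is disjoint from $\overline{G_q}$. By (a), for small $\epsilon$ it lies in an invariant disc whose projection stays a fixed distance from $\overline{G_q}$. It never escapes.

By dominated convergence, the area of the survivors in the $(\theta,v)$ plane tends to

$$
\operatorname{area}\{E<\widehat V\}=2\sqrt2\,\sin\delta\;J[V,G_q].
$$

Multiplying by $\sigma/(2|\Gamma|)$ gives (10).

(c) The trapped set is mapped into itself and $\mu$ is finite. Hence almost every trapped point avoids the hole in the past as well. We show that the strip contains only finitely many orbits trapped in both directions.

A nonstationary orbit of $\mathcal X$ either goes around the circle or passes over a local minimum of $V$. By hypothesis all local minima are in $G_q$. So the only complete orbits of $\mathcal X$ that avoid $G_q$ are finitely many saddles.

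Take any sequence of points trapped in both directions, with $\epsilon\to0$. It satisfies $|v|\le C$. The flow orbit of any limit point must avoid $G_q$, so that limit point is one of these saddles. The steps of (9) are $O(\sigma)$. Thus, for small $\epsilon$, each such orbit of $T^q$ stays in an arbitrarily small convex neighbourhood of a single saddle.

Let $(\xi_j,\eta_j)$, $j\in\mathbb Z$, be the difference of two orbits near the same saddle. There $V''<0$, so (9) gives

$$
\xi_j\eta_j-\xi_{j+1}\eta_{j+1}\ge c\,\sigma(\xi_j^2+\eta_j^2),\qquad c>0.
$$

The product $\xi_j\eta_j$ is bounded, so $\sum_j(\xi_j^2+\eta_j^2)<\infty$. Then $\xi_j\eta_j\to0$ as $j\to\pm\infty$, and summing the inequality shows that the difference vanishes. There is at most one orbit for each saddle. ∎

*Proof of Theorem 1.* Apply (6) to the regular configuration, with $l=1$. This gives

$$
W=2q\sin\delta\,(1+\epsilon f_q)+O(\epsilon^2),
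$$

so (8) holds with $k=1$ and $V=f_q$. By Lemma 1, the points outside the strips that survive $n$ collisions have measure $O(n^{-2})$, and none of them is trapped. Summing Lemma 2(b) over the strips proves (a). Lemma 2(c) proves (b). ∎

**Example: complete draining.** Take $f=-\sum_{j\ge2}2^{-j}\cos j\theta$. Up to an additive constant, $f_q$ is a negative multiple of a Poisson kernel in $q\theta$. Its only critical points are the minima $2\pi\mathbb Z/q$ and nondegenerate maxima between them.

The closed table has islands, by Lemma 2(a). Nevertheless any fixed arc containing $\theta=0$, however short, gives $\Pi=0$ for small $\epsilon$. An arc shorter than $\pi/3$ whose closure misses $0$ cannot reach both $\pi\mathbb Z$ and $2\pi\mathbb Z/3$. By (5), it traps a fraction of order $\sqrt\epsilon$.

## IV. Where to place the hole in the oval

Now let $f=\cos p\theta$ with $p\ge2$. We call the points $\theta\in2\pi\mathbb Z/p$ of maximal radius the *bulges*. The points of minimal radius, halfway between them, are the *flat points*.

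The hole is one arc of length $h|\Gamma|/2\pi$, with midpoint at the polar angle $\theta_c$. We fix

$$
0<h\le\frac{\pi}{3p},
$$

a range that includes the case $p=3$, $h=0.1$ of Ref. [10]. Let $x\in[0,\pi/p]$ be the angular distance from $\theta_c$ to the nearest bulge. Define

$$
B(s)=\int_0^s\sqrt{\sin^2s-\sin^2t}\;dt,\qquad 0\le s\le\frac\pi2,
$$

which increases strictly from $0$ to $1$. Put

$$
B_1=B\Big(\max\Big\{0,\frac\pi2-\frac{px}2-\frac{ph}4\Big\}\Big),\qquad
B_2=B\Big(\min\Big\{\frac\pi2,\frac\pi2+\frac{px}2-\frac{ph}4\Big\}\Big),
$$

$$
\Phi(x)=w_pB_1+\sum_{q\mid p,\;1<q<p}w_q\Big[1-\frac qp\,(2-B_1-B_2)\Big].\tag{11}
$$

**Theorem 2.** *As $\epsilon\to0$, the following hold.*

*(a) Uniformly in $\theta_c$,*

$$
\Pi=\frac4\pi\sqrt\epsilon\,\big(\Phi(x)+o(1)\big).
$$

*The function $\Phi$ decreases strictly on $[0,\pi/p-h/2]$ and is constant on the rest of $[0,\pi/p]$.*

*(b) The largest trapped fraction is asymptotic to $4\Phi(0)\sqrt\epsilon/\pi$. A family of holes attains this asymptotic value if and only if $x\to0$. By (4), the mean recurrence time is thus minimized, in the limit, at a bulge.*

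*(c) The smallest trapped fraction is*

$$
\inf_{\theta_c}\Pi\sim
\begin{cases}
\dfrac4\pi\displaystyle\sum_{q\mid p,\;1<q<p}w_q\Big(1-\frac qp\Big)\,\epsilon^{1/2}, & p\text{ composite},\\[4mm]
\dfrac{2(p-1)}{\pi}\,\epsilon, & p\text{ an odd prime},\\[3mm]
\dfrac{\sqrt{42}}{\pi}\,\epsilon^{3/2}, & p=2 .
\end{cases}\tag{12}
$$

*Every fixed $\theta_c$ with $x>\pi/p-h/2$, that is, with a flat point inside the hole, attains this asymptotic value. Every family that attains it has $\liminf x\ge\pi/p-h/2$.*

For prime $p$ the leading term (5) vanishes at the optimum. We then need the resonances that open at second and third order.

### A. Higher-order resonances

For a fraction $m/q$, put $k=q/\gcd(p,q)$. When $k\ge2$ we have $\sin p\delta\neq0$, and we write

$$
a=\cot\delta,\qquad b=p\cot p\delta,\qquad d=a-b.
$$

**Lemma 3.** *If $k\ge4$, then $W=\mathrm{const}+O(\epsilon^4)$. If $k\le3$, then (8) holds with $V=2^{1-k}\beta_k\cos kp\theta$, where $\beta_1=1$, $\beta_2=(a^2-p^2)/2$ and*

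$$
\beta_3=\frac{p^2(p^2+1)}2-\frac{p^2d\,(a+2b)}2+\frac{d^2(b^2+2ab-1)}2-\frac{a\,d^3}6 .\tag{13}
$$

*Proof.* If $k=1$, then $f_q=f$. For $k\ge2$, put $t_j=\theta+2j\delta$ and take the configuration

$$
\varphi_j=t_j-\delta+\epsilon\,d\,\frac{\sin p(t_j-\delta)}{\sin p\delta}.
$$

It has $\psi_j=t_j+\epsilon(bd/p)\sin pt_j$ and $\alpha_j=\delta+\epsilon d\cos pt_j$. Substitution in (2) gives

$$
y_j^\pm=\cos\delta+\epsilon\,p\sin\delta\,\frac{\cos p(t_j\pm\delta)}{\sin p\delta}+O(\epsilon^2).
$$

Hence $\partial A/\partial\varphi_j=y^+_{j-1}-y^-_j=O(\epsilon^2)$. By (6), $W(\varphi_0+\delta)=\sum_jF(t_j)+O(\epsilon^4)$, where

$$
F(t)=2g\big(t+\epsilon(bd/p)\sin pt\big)\,\sin(\delta+\epsilon d\cos pt).
$$

For $l\le3$, Eq. (1) shows that the coefficient of $\epsilon^l$ in $F$ is an even trigonometric polynomial in $pt$ of degree at most $l$. The sum over $j$ removes every harmonic $\cos l'pt$ with $k\nmid l'$. This proves the claim for $k\ge4$.

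For $k=2$ or $3$, the first nonconstant term is the highest harmonic at order $\epsilon^k$. The shift $\varphi_0+\delta=\theta+O(\epsilon)$ affects only later orders. To find that harmonic, put $Z=\epsilon e^{ipt}/2$ and discard all terms containing $\bar Z$. By (1), $F/(2\sin\delta)$ becomes, through third order,

$$
\Big[1+Ze^{bdZ}-\frac{p^2}2Z^2e^{2bdZ}+\frac{p^2(p^2+1)}2Z^3\Big]
\Big[1+adZ-\frac{d^2}2Z^2-\frac{ad^3}6Z^3\Big].
$$

The coefficient of $Z^3$ is (13). If $k=2$, then $p\delta$ is an odd multiple of $\pi/2$. So $b=0$ and $d=a$, and the coefficient of $Z^2$ is $\beta_2$. Adding the complex conjugate gives $V$. ∎

The coefficients are unchanged by $m\to q-m$. For $p=2$ they take the following values.

| $q$ | $(a,b,d)$ at $m=1$ | coefficient |
|---|---|---|
| $4$ | $(1,\,0,\,1)$ | $\beta_2=-3/2$ |
| $3$ | $(1/\sqrt3,\,-2/\sqrt3,\,\sqrt3)$ | $\beta_3=10+6-\frac32-\frac12=14$ |
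| $6$ | $(\sqrt3,\,2/\sqrt3,\,1/\sqrt3)$ | $\beta_3=10-\frac{14}3+\frac{13}{18}-\frac1{18}=6$ |

The ellipse $g=\sqrt{1+2\epsilon\cos2\psi}$ provides a check. For it, the coefficients $-p^2/2$ and $p^2(p^2+1)/2$ in the first bracket are replaced by $-1/2$ and $1/2$. All three entries then vanish, as Poncelet's theorem requires.

### B. Proof of Theorem 2

A potential $V=\kappa\cos L\theta$ divides the circle into $L$ cells of width $2\pi/L$, centred at its minima. Suppose that the centre of a cell is at distance $r$ from $G_q$. If $r<\pi/L$, the water in that cell stands at the height that $V$ has at distance $r$ from the centre. Otherwise the cell is full. By (10), the cell contributes

$$
\frac4\pi\,\epsilon^{k/2}\,\frac{\sin\delta\,\sqrt{|\kappa|}}{L}\;B\Big(\min\Big\{\frac{Lr}2,\frac\pi2\Big\}\Big)\tag{14}
$$

to $\Pi$, up to $o(\epsilon^{k/2})$.

**(a)** We have $f_q=\cos p\theta$ if $q\mid p$, and $f_q=0$ otherwise. The $p$ cells are centred at the flat points. The hole can meet only the two cells nearest to it, and its distances from their centres give the factors $B_1$ and $B_2$.

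For $q=p$, rotation by $2\pi/q$ permutes all the cells, so each has the factor $B_1$. For a proper divisor $q>1$, the cells form $p/q$ classes of $q$ cells, and adjacent cells are in different classes. One class has the factor $B_1$, another has $B_2$, and the others are full. Summing (14) gives (11).

Theorem 1 applies along any sequence in which $\theta_c$ converges, and $\Phi$ is continuous. The convergence is therefore uniform.

The factor $B_1$ decreases strictly until it vanishes at $x=\pi/p-h/2$, and $B_2=1$ for $x\ge h/2$. It remains to show that $B_1+B_2$ does not increase on $[0,h/2]$. There the two arguments of $B$ have a constant sum, move apart as $x$ grows, and lie in $[\pi/3,\pi/2]$. So it suffices that $B$ be concave on that interval.

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $\sin s$. Then $B'=\mathbf K\sin s\cos s$ and $B''=\mathbf E-\mathbf K\sin^2s$. For $\sin^2s\ge3/4$, their power series give

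$$
\mathbf E\le\frac\pi2\cdot\frac{13}{16}<\frac\pi2\cdot\frac34\cdot\frac{19}{16}\le\mathbf K\sin^2s .
$$

Hence $B''<0$ there.

**(b)** This follows from (a), because $x=0$ is the only maximum of $\Phi$.

**(c)** For composite $p$, the claim follows from (a) with $B_1=0$ and $B_2=1$.

Let $p$ be prime, and consider a sequence with $\epsilon\to0$ and $\theta_c$ convergent. If $\lim x<\pi/p-h/2$, then $\Pi$ is of order $\sqrt\epsilon$, which is much larger than (12). Otherwise the closure of the limiting hole contains a flat point $\vartheta$, and the hole lies within $\pi/(3p)$ of it.

*Odd prime $p$.* The resonance $1/2$ has $k=2$, $a=0$ and $V=-(p^2/4)\cos2p\theta$. Its $2p$ cells are centred at $\pi\mathbb Z/p$. The set $G_2$ drains the cells at $\vartheta$ and $\vartheta+\pi$ and misses the others. By (14), this resonance contributes asymptotically

$$
\frac4\pi\,\epsilon\cdot\frac p2\cdot\frac{2p-2}{2p}=\frac{2(p-1)}\pi\,\epsilon .
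$$

This is the lower bound in (12).

For the upper bound, fix $\theta_c$ with $\vartheta$ inside the hole. The only other resonances with $k\le2$ have $q=p$ or $q=2p$.

- For $q=p$, the minima of $V$ are the flat points, and all are in $G_p$.
- For $q=2p$, we have $|a|\le\cot(\pi/2p)<p$, so $\beta_2<0$. The minima are $\pi\mathbb Z/p=\vartheta+\pi\mathbb Z/p$, and all are in $G_{2p}$.

By Lemma 2(c), both contribute exactly zero. The finitely many remaining strips contribute $O(\epsilon^{3/2})$.

*The case $p=2$.* By symmetry take $\vartheta=\pi/2$. The resonances $1/3$ and $2/3$ have $V=\frac72\cos6\theta$, with six cells centred at $\pi/6+\pi\mathbb Z/3$. The set $G_3$ drains three cells and misses the other three. Together the two resonances contribute asymptotically

$$
2\cdot\frac4\pi\,\epsilon^{3/2}\cdot\frac{\sqrt3}2\cdot\sqrt{\frac72}\cdot\frac12=\frac{\sqrt{42}}\pi\,\epsilon^{3/2}.
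$$

The other resonances with $k\le3$ have $q=2$, $4$ or $6$. Since $\beta_1=1$, $\beta_2=-3/2$ and $\beta_3=6$, their minima are in each case $\pi/2+2\pi\mathbb Z/q$. When $\vartheta$ is inside the fixed hole, they contribute exactly zero by Lemma 2(c). The remaining strips have $k\ge4$ and contribute $O(\epsilon^2)$. ∎

For $p=3$, the case simulated in Ref. [10], the two extremes are

$$
\sup_{\theta_c}\Pi\sim\frac{4\sqrt3}{\pi}B\Big(\frac\pi2-\frac{3h}4\Big)\sqrt\epsilon,\qquad
\inf_{\theta_c}\Pi\sim\frac4\pi\,\epsilon .
$$

Moving the hole from $\theta=0$ to $\theta=\pi/3$ thus changes the order of magnitude of the trapped fraction.

## V. Escape through a moving hole: the periodic case

In the periodic protocol of Ref. [10], the hole visits 63 positions in counterclockwise order and stays at each for five collisions. We take it to be the arc

$$
\Big(\frac{2\pi j}{63},\;\frac{2\pi j}{63}+0.1\Big)
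$$

during the collisions $5j,\dots,5j+4$. These arcs cover the whole boundary, but they do not empty the table.

**Theorem 3.** *For $p=3$ and all small $\epsilon>0$, a set of $\mu$-measure at least $c\,\epsilon^{3/2}$ never escapes, where $c>0$.*

*Proof.* The resonance $8/9$ has $k=3$, and the same $\beta_3$ as $1/9$. For the latter, $b=\sqrt3$, $2.7<a<2.8$ and $0.96<d<1.07$. The third term of (13) is positive, so $\beta_3>45-30.2-0.6>0$. The minima of $V$ are therefore

$$
\vartheta_i=\frac{(2i+1)\pi}9=\frac{2\pi}{63}\Big(7i+\frac72\Big),\qquad i\bmod9 .
$$

By Lemma 2(a), each minimum lies in a $T^9$-invariant disc of measure at least $c\epsilon^{3/2}$ and angular radius below $0.02$. For small $\epsilon$, a particle starting in disc $i_0$ makes its $n$th collision within $0.04$ of $\vartheta_{i_0-n}$.

The only position of the hole that comes within $0.04$ of $\vartheta_i$ is $j\equiv7i+3\pmod{63}$. It is open at the times

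$$
n=5j+l\equiv6-i+l\pmod 9,\qquad l=0,\dots,4 .
$$

The particle is near $\vartheta_i$ only when $n\equiv i_0-i\pmod 9$. Escape thus requires $i_0\in\{6,7,8,0,1\}$. The discs with $i_0=2,3,4,5$ never escape. ∎

These orbits avoid the moving hole in the past too. An ensemble injected through the hole, as in Ref. [10], cannot detect them.

## VI. Escape through a moving hole: the random case

Divide the oval into $N\ge2$ arcs of polar angle $h=2\pi/N$. For each block of $M$ consecutive collisions, open one arc, chosen uniformly and independently. Let $P_N(n)$ be the probability of surviving the collisions $1,\dots,n$. It is averaged over the holes and over an initial distribution $\nu$.

Apart from a slight overlap of neighbouring positions, Ref. [10] used $N=63$ and $M=5$. A time-dependent hole in the doubling map was studied in Ref. [20].

**Theorem 4.** *(a) Let $0\le\epsilon<1/(1+p^2)$, so that the oval has positive curvature. Fix $M$ and an absolutely continuous $\nu$. Then*

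$$
\sup_n\big|P_N(n)-e^{-nh/2\pi}\big|\to0\qquad(N\to\infty).
$$

*(b) Let $0\le\epsilon<1$, and fix $N$ and $M$. Suppose that $\nu$ dominates a positive multiple of $\mu$ on the collisions in some arc of positive curvature. Then*

$$
c\,n^{-2}\Big(1-\frac1N\Big)^{n/M}\le P_N(n)\le\Big(1-\frac1N\Big)^{\lfloor n/M\rfloor}
$$

*for some $c>0$. The asymptotic escape rate is exactly $-M^{-1}\ln(1-1/N)$.*

*Proof.* Let $D(z)\in\{1,\dots,M\}$ be the number of distinct arcs hit by $z,Tz,\dots,T^{M-1}z$. Averaging over the holes gives

$$
P_N(lM)=\int\prod_{j=0}^{l-1}\Big(1-\frac{D(T^{jM+1}z)}N\Big)\,d\nu(z).\tag{15}
$$

(a) For $i\ge1$, the angular advance over $i$ collisions is analytic on the connected open phase space. By (3) it is not constant, so its level sets are null. Almost every orbit therefore has $M$ distinct consecutive collision points, and $\mu(D<M)\to0$ as $N\to\infty$.

If $\nu\le\Lambda\mu$ and $N>M$, then (15) and the invariance of $\mu$ give

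$$
0\le P_N(lM)-\Big(1-\frac MN\Big)^l\le\Lambda\,\frac{lM}N\,\mu(D<M).
$$

The right side tends to zero uniformly for $l/N$ bounded. The monotonicity of $P_N$ handles larger and intermediate times. A general $\nu$ is approximated in total variation by distributions with bounded density.

(b) The upper bound follows from $D\ge1$. For the lower bound, choose a small closed sub-arc of the arc in the hypothesis, lying inside one of the $N$ arcs. By (3), a particle that starts in its first half with $\alpha<c_1/n$ stays in it for $n$ collisions, if $c_1$ is small. These initial conditions have $\nu$-measure at least $c_2n^{-2}$. Each of them meets only one arc, and so survives with probability at least $(1-1/N)^{\lceil n/M\rceil}$. ∎

Part (a) proves the slope $h/2\pi$ and the collapse of the survival curves reported in Ref. [10], as a small-hole limit for a fixed initial distribution. Part (b) also covers injection through an arc at $\theta=0$, where the curvature is positive for every $\epsilon$. For $N=63$ and $M=5$, the rate $1/63\approx0.0159$ is therefore transient. The asymptotic rate is $\frac15\ln\frac{63}{62}\approx0.0032$.

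## VII. Discussion and conclusions

We have answered Dettmann's placement question for nearly circular billiards with stability islands, for two measures of escape. For any analytic shape, the trapped fraction is given by the explicit formula (5), and suitable holes make it exactly zero.

In the oval, the two measures call for opposite positions. Injected particles return soonest through a hole at a bulge, because such a hole leaves the islands inaccessible. This agrees with the rule proposed in Ref. [10]. A uniformly filled table is emptied best through a hole over a flat point. What then remains depends on whether $p$ is composite, an odd prime, or equal to $2$.

Theorems 1–3 hold for a fixed hole size as $\epsilon\to0$. We have not computed how small $\epsilon$ must be, and we do not claim that the range reaches the values $\epsilon\approx0.1$ used in simulations. Theorem 4 has no such smallness restriction. All holes covering a flat point are equivalent to the order given in (12), and distinguishing between them would require further terms.
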